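# A dimension-free mean-field coupling and cutoff for the random walk Metropolis algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jourdain, Lelièvre and Miasojedow proved that the coordinates of the random walk Metropolis chain for a product target on $\mathbb R^n$, started out of equilibrium, converge to a McKean–Vlasov diffusion. Their theorem gives no rate and concerns bounded time intervals. Under the same assumption on the potential, we couple the whole chain with $n$ independent diffusions at Euclidean distance $O(1)$, up to a clock error $O(n^{-1/2})$. This gives the optimal rate $n^{-1/2}$ for empirical averages and removes their exchangeability and fourth-moment assumptions. For strongly convex potentials the rate is uniform in time, and the chain has total-variation cutoff at an explicit multiple of $n\log n$, with window $O(n)$. For a Gaussian target the mixing time is minimised at acceptance rate $0.355$, not $0.234$.

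## 1. Introduction

### 1.1 Setting

Throughout we assume

**(H)** $V\in C^3(\mathbb R)$ and $|V''|,|V'''|\le L$.

Fix $\ell>0$, and put $\sigma=\ell/\sqrt n$ and $U(x)=\sum_{i\le n}V(x_i)$. The random walk Metropolis (RWM) chain $(X_k)$, with kernel $P$, proposes $x+\sigma G$, where $G$ has law $\gamma_n=N(0,\mathrm{Id}_n)$. It accepts with probability
$$\alpha_x(G)=\exp\big(-(U(x+\sigma G)-U(x))^+\big).$$
We write $\nu_x$ for the empirical measure of the coordinates of $x$, and $|\cdot|$ for the unnormalised Euclidean norm. The standard normal distribution function and density are $\Phi$ and $\varphi$. For $a>0$ let
$$\mathcal G(a,b)=\ell^2e^{\ell^2(a-b)/2}\,\Phi\Big(\frac{\ell b}{2\sqrt a}-\ell\sqrt a\Big),\qquad \Gamma(a,b)=\mathcal G(a,b)+\ell^2\Phi\Big(-\frac{\ell b}{2\sqrt a}\Big),$$
and let $\mathcal G(0,b)=\ell^2e^{-\ell^2b/2}1_{b>0}$ and $\Gamma(0,b)=\ell^2e^{-\ell^2b^+/2}$. The limit equation is
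$$d\bar X_t=\Gamma^{1/2}\big(m_t(V'^2),m_t(V'')\big)\,dW_t-\mathcal G\big(m_t(V'^2),m_t(V'')\big)V'(\bar X_t)\,dt,\tag{1}$$
where $m_t$ is the law of $\bar X_t$ and $m_0=m$. Its path law is denoted by $\mathcal P^m$.

### 1.2 Known results

Roberts, Gelman and Gilks [3] proved the diffusion limit at stationarity and derived the $0.234$ rule. Christensen, Roberts and Rosenthal [4] studied the transient phase for Gaussian targets. To my knowledge, the best transient result for general product targets is the following.

**Theorem (Jourdain–Lelièvre–Miasojedow [1]).** *Assume (H). Let the initial coordinates be exchangeable and $m$-chaotic, with $m(V'^4)<\infty$ and $\sup_n\mathbb EV'(X_0^1)^4<\infty$. Then the linearly interpolated paths $t\mapsto X^i_{nt}$ are $\mathcal P^m$-chaotic.*

The companion paper [2] proves exponential convergence to equilibrium for the limit (1), but not for the chain. Kuntz, Ottobre and Stuart [5] obtain a transient limit for certain non-product perturbations of Gaussians, again as weak convergence on bounded intervals. The extensions in [6, 7] assume stationarity.

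For smooth strongly convex potentials, Andrieu, Lee, Power and Wang [8] prove that the spectral gap is of order $1/n$, and that the mixing time from suitable initial laws is $O(n\log n)$. They do not identify the constant. Cutoff is known for classes of Langevin diffusions [9], but I know of no such result for RWM on $\mathbb R^n$.

### 1.3 New results

We consider two kinds of start.

- **(D)** $X_0=x$ is any point with $\nu_x(V'^2)\le A$. We put $m=\nu_x$.
- **(I)** The coordinates of $X_0$ are i.i.d. with law $m$, where $m(V'^4)<\infty$.

Constants $C,c>0$ may depend on $V$ and $\ell$, and on $A$ in case (D) or $m$ in case (I). They never depend on $n$ or $x$.

Let $\bar X=(\bar X^1,\dots,\bar X^n)$ start at $X_0$, with coordinates solving (1) for the given flow $(m_t)$ and independent Brownian motions. Let $N_k$ be the number of acceptances in the first $k$ steps. Let $Z_j$ be the position after the $j$-th acceptance, so that $X_k=Z_{N_k}$. For $f\in C^2$ put $\|f\|=\|f\|_\infty+\|f'\|_\infty+\|f''\|_\infty$.

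**Theorem 1 (dimension-free coupling).** *Assume (H), and (D) or (I). There are deterministic times $t_j$ and a coupling of $X$ and $\bar X$ such that, with $\tau_k=t_{N_k}$, for all $T$ and $n\ge2$:*

*(a)* $\displaystyle \mathbb E\max_{k\le nT}|X_k-\bar X_{\tau_k}|^2\le C_T$ *and* $\displaystyle \mathbb E\max_{k\le nT}|\tau_k-k/n|^2\le C_T/n$;

*(b)* $\displaystyle \mathbb E\max_{k\le nT}|\nu_{X_k}(f)-m_{k/n}(f)|^2\le C_T\|f\|^2/n$;

*(c)* $\displaystyle \frac1n\sum_i\mathbb E\sup_{t\le T}|X^i_{nt}-\bar X^i_t|\le C_T\,n^{-1/4}\sqrt{\log n}$.

**Corollary 2.** *Assume (H). Let $X_0$ be any random vector such that, in probability, $\nu_{X_0}\to m$ weakly and $\nu_{X_0}(V'^2)\to m(V'^2)<\infty$. Then the empirical measure of the $n$ interpolated paths converges in probability to $\mathcal P^m$.*

For exchangeable systems, convergence of the empirical measure is equivalent to chaos [10, Prop. 2.2]. Bounded fourth moments give uniform integrability of $V'^2$. So Corollary 2 contains the theorem of [1].

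The remaining results also assume

**(SC)** $V''\ge\rho>0$.

Let $\pi\propto e^{-V}$ and $\Pi=\pi^{\otimes n}$.

**Theorem 3 (uniformity in time).** *Assume (H), (SC), and (D) or (I). For $n\ge n_0(V,\ell)$ the same coupling satisfies*
$$\sup_{j\ge0}\mathbb E|Z_j-\bar X_{t_j}|^2\le C,\qquad \sup_{k\ge0}\mathbb E|\nu_{X_k}(f)-m_{k/n}(f)|\le \frac{C\|f\|}{\sqrt n}.$$

The rate $n^{-1/2}$ here and in Theorem 1(b) is optimal: take $m=\pi$ and apply the central limit theorem.

Now put
$$I=\pi(V'^2)=\pi(V''),\quad u=\frac{\ell\sqrt I}2,\quad h=2\ell^2\Phi(-u),\quad \vartheta=\frac{u\varphi(u)}{\Phi(-u)}-u^2\in(0,1),$$
$$\lambda_*=\inf_{f\in H^1(\pi)\text{ nonconstant}}\frac{\pi(f'^2)-(\vartheta/I)\,\pi(V'f')^2}{\operatorname{Var}_\pi f}\ \ge\ (1-\vartheta)\rho .\tag{2}$$
Let $t^R_{\rm mix}(\varepsilon)$ be the least $k$ such that $\|P^k(x,\cdot)-\Pi\|_{TV}\le\varepsilon$ for all $x\in[-R,R]^n$.

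**Theorem 4 (cutoff).** *Assume (H) and (SC). There is $R_0=R_0(V,\ell)$ such that, for all fixed $R\ge R_0$ and $\varepsilon\in(0,1)$,*
$$t^R_{\rm mix}(\varepsilon)=\frac{n\log n}{h\lambda_*}+O(n).$$

The rank-one term in (2) is invisible in the stationary one-coordinate limit of [3]. It can change the optimal tuning.

**Corollary 5.** *Any $\ell$ that minimises $1/(h\lambda_*)$ has limiting acceptance rate $2\Phi(-u)$ between $0.234$ and $0.355$ (endpoints rounded). For $V(y)=y^2/2$ we have $\lambda_*=\min(1,2-2\vartheta)$, and the unique optimum is the upper endpoint, with $\ell\approx1.85$.*

The value $1.85$ appears in [2] as the maximiser of an entropy-dissipation bound for the limit equation. Corollary 5 concerns the mixing time of the chain itself.

All our results are for product targets, and the path-space rate in Theorem 1(c) is not claimed to be optimal.

## 2. Quoted results

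Write $H(\cdot|\cdot)$ for relative entropy. Besides standard stochastic calculus and the Gaussian Poincaré and concentration inequalities, we use the following.

- **(F1)** [11] If $k$ has a positive continuous density, the increasing triangular (Knothe) map $\mathcal T$ from $\gamma_n$ to $k$ satisfies $\mathbb E|\mathcal T(G)-G|^2\le2H(k|\gamma_n)$.
- **(F2)** [12] Under (SC), $\pi$ satisfies a logarithmic Sobolev inequality and has spectral gap at least $\rho$. Moreover $\frac\rho2W_2^2(\mu,\pi)\le H(\mu|\pi)\le\|d\mu/d\pi-1\|^2_{L^2(\pi)}$.
- **(F3)** [2, Thm. 2] Assume (H) and that $\pi$ satisfies a logarithmic Sobolev inequality. There is a positive nonincreasing function $\lambda$ such that, if $m(V'^2)<\infty$ and $H_0=H(m|\pi)<\infty$, then $H(m_t|\pi)\le H_0e^{-\lambda(H_0)t}$.
- **(F4)** [8, Thm. 1] Under (H) and (SC), $\|P^kf\|_{L^2(\Pi)}\le e^{-ck/n}\|f\|_{L^2(\Pi)}$ whenever $\Pi(f)=0$.
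- **(F5)** [13] For a reversible kernel, $\|\sup_{k\ge0}|P^{2k}f|\|_{L^2}\le2\|f\|_{L^2}$.

For a random vector $\xi$, we write $\|\xi\|_p=(\mathbb E|\xi|^p)^{1/p}$.

## 3. One accepted move

Put $\delta=\sigma^2/2$, $r(x)=|\nabla U(x)|/\sqrt n$ and $b(x)=\nu_x(V'')$. Both $r$ and $b$ are $L/\sqrt n$-Lipschitz.

For numbers $r\ge0$ and $|b|\le L$, let $\bar\alpha=\exp(-(\ell rG_1+\ell^2b/2)^+)$. Gaussian integration gives
$$\bar p(r,b):=\ell^{-2}\Gamma(r^2,b)=\mathbb E\bar\alpha,\qquad r\,\mathcal G(r^2,b)=-\ell\,\mathbb E[G_1\bar\alpha].\tag{3}$$
Both functions are therefore bounded and Lipschitz in $(r,b)$, and $\bar p\ge p_0:=\frac12e^{-L\ell^2/2}$. Define
$$\beta(r,b)=2\mathcal G(r^2,b)/\Gamma(r^2,b)\in[0,2].$$
Since $r\beta$ is Lipschitz and $\beta$ is bounded,
$$r\,|\beta(r,b)-\beta(r',b')|\le C(|r-r'|+|b-b'|).\tag{4}$$
We abbreviate $\beta(x)=\beta(r(x),b(x))$, and similarly $\bar p(x)$.

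Let $p(x)=\mathbb E\alpha_x(G)$. Let $k_x=\alpha_x\gamma_n/p(x)$ be the law of $G$ given acceptance.

**Lemma 6.** *For every $x\in\mathbb R^n$,*
$$p(x)\ge p_0,\qquad |p(x)-\bar p(x)|\le \frac C{\sqrt n},\qquad \Big|\sigma\!\int g\,k_x(dg)+\delta\beta(x)\nabla U(x)\Big|\le \frac Cn.$$

*Proof.* We have $U(x+\sigma g)-U(x)\le\sigma\nabla U(x)\cdot g+L\sigma^2|g|^2/2$. As in [8], the symmetry $g\mapsto-g$ and Jensen's inequality give $p\ge p_0$.

By Taylor's formula,
$$U(x+\sigma G)-U(x)-\sigma\nabla U(x)\cdot G-\frac{\ell^2b(x)}2=\frac{\sigma^2}2\sum_iV''(x_i)(G_i^2-1)+O\Big(\sigma^3\sum_i|G_i|^3\Big).$$
The right side has $L^2$ norm at most $C/\sqrt n$. Hence $\bar\alpha_x(g)=\exp(-(\sigma\nabla U(x)\cdot g+\ell^2b(x)/2)^+)$ satisfies $\|\alpha_x-\bar\alpha_x\|_{L^2(\gamma_n)}\le C/\sqrt n$. This proves the second bound.

The coordinates of $G$ are orthonormal, so Bessel's inequality gives
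$$|\mathbb E[G(\alpha_x-\bar\alpha_x)(G)]|\le C/\sqrt n,\qquad |\mathbb E[G\bar\alpha_x(G)]|\le1.$$
By (3) and rotation invariance, $\mathbb E[G\bar\alpha_x(G)]=-\frac\sigma2\bar p(x)\beta(x)\nabla U(x)$. The third bound follows from these facts and the first two bounds. ∎

**The coupling.** Let $B$ be an $n$-dimensional Brownian motion independent of $X_0$, and let $(\mathcal F_s)$ be the filtration they generate. Put $G_{j+1}=(B_{(j+1)\delta}-B_{j\delta})/\sqrt\delta\in\mathbb R^n$.

Let $\mathcal T_x$ be the triangular map from $\gamma_n$ to $k_x$. It is built from conditional distribution functions, so it is jointly measurable. Set
$$Z_0=X_0,\qquad Z_{j+1}=Z_j+\sigma\mathcal T_{Z_j}(G_{j+1}).$$
Given $X_0$ and $B$, let $T_0=0$ and let the $T_{j+1}-T_j\ge1$ be independent geometric variables with parameters $p(Z_j)$. Put $X_k=Z_j$ for $T_j\le k<T_{j+1}$. Then $X$ is the RWM chain.

The key point is that $H(k_x|\gamma_n)\le\log(1/p_0)$ in every dimension. Split $\sigma(\mathcal T_{Z_j}(G_{j+1})-G_{j+1})$ into its conditional mean and a centred part $\xi_{j+1}$. Lemma 6 and (F1) give
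$$Z_{j+1}=Z_j-\delta\beta(Z_j)\nabla U(Z_j)+\sqrt2\,(B_{(j+1)\delta}-B_{j\delta})+\delta\Lambda_j+\xi_{j+1},\tag{5}$$
where
$$|\Lambda_j|\le C,\qquad\mathbb E[\xi_{j+1}|\mathcal F_{j\delta}]=0,\qquad \mathbb E|\xi_{j+1}|^2\le C\delta .$$

## 4. Bounded time intervals

### 4.1 The diffusions

For a real random variable $\xi$ with $V'(\xi)\in L^2$, put $F(\xi)=\beta(\|V'(\xi)\|_2,\mathbb EV''(\xi))V'(\xi)$. By (4),
$$\|F(\xi)-F(\xi')\|_2\le C\|V'(\xi)-V'(\xi')\|_2+C\|V''(\xi)-V''(\xi')\|_2\le C\|\xi-\xi'\|_2.\tag{6}$$
So whenever $m(V'^2)<\infty$, Picard iteration on $Y-Y_0$ uniquely solves the scalar equation $dY=-F(Y)\,ds+\sqrt2\,dB$ with $Y_0\sim m$. Let $\mu_s$ be the law of the solution at time $s$, and put
$$r_s^2=\mu_s(V'^2),\quad b_s=\mu_s(V''),\quad\beta_s=\beta(r_s,b_s),\quad \mathsf t(s)=\int_0^s\frac{2\,dv}{\ell^2\bar p(r_v,b_v)}.$$
The map $\mathsf t$ is bi-Lipschitz. Call its inverse $\mathsf s$. This time change turns the equation into (1), so $m_t=\mu_{\mathsf s(t)}$.

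From now on $Y$ is the $n$-dimensional process
$$dY_s=-\beta_s\nabla U(Y_s)\,ds+\sqrt2\,dB_s,\qquad Y_0=X_0.$$
Its coordinates are independent, and their average law is $\mu_s$. We take $\bar X_t=Y_{\mathsf s(t)}$ and $t_j=\mathsf t(j\delta)$.

**Lemma 7.** *For $s\le S$ we have $r_s\le C_S$, and $\operatorname{Var}(\Psi(Y_s)\mid Y_0)\le C_S$ for every 1-Lipschitz $\Psi$. Moreover*
$$\|r(Y_s)-r_s\|_2+\|b(Y_s)-b_s\|_2\le C_S/\sqrt n,\tag{7}$$
$$\Big\|\sup_{s\le v\le s+2}|(\nu_{Y_v}-\mu_v)(f)|\Big\|_2\le C_S\|f\|/\sqrt n.\tag{8}$$

*Proof.* Gronwall's lemma gives $q_s(y):=\mathbb E[V'(Y^1_s)^2\mid Y_0^1=y]\le C_S(1+V'(y)^2)$. This bounds $r_s^2=m(q_s)$.

The Malliavin derivative of $Y_s$ at time $v\le s$ is diagonal, with entries $\sqrt2\exp(-\int_v^s\beta V''(Y^i))$. The Gaussian Poincaré inequality gives the variance bound.

Any $\xi\ge0$ satisfies $\mathbb E(\xi-\|\xi\|_2)^2\le2\operatorname{Var}\xi$. Applying this conditionally on $Y_0$ gives
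$$\|r(Y_s)-\nu_{X_0}(q_s)^{1/2}\|_2\le C_S/\sqrt n.$$
In case (D), $\nu_{X_0}(q_s)=r_s^2$, which proves the bound on $r$. In case (I), with the convention $0/0=0$,
$$\mathbb E\big(\nu_{X_0}(q_s)^{1/2}-r_s\big)^2\le \frac1n\cdot\frac{m(q_s^2)}{m(q_s)}.$$
If $m(V'^2)=0$, then $q_s\le C_S$ holds $m$-a.s., so the ratio is bounded. Otherwise the numerator is bounded, and the denominator is continuous in $s$ and positive, because $\mu_s$ has full support for $s>0$. The bound on $b$ follows from independence.

For (8), Itô's formula writes $(\nu_{Y_v}-\mu_v)(f)$ as the sum of its value at $s$, the integral of $(\nu_Y-\mu)(f''-\beta V'f')$, and a martingale with bracket at most $C\|f\|^2/n$. Use independence for the first two terms and Doob's inequality for the third. ∎

### 4.2 Proof of Theorem 1

Let $\Delta_j=Z_j-Y_{j\delta}$. For $s\le S$ and $j=\lfloor s/\delta\rfloor$ we have $\|Y_s-Y_{j\delta}\|_2\le C_S$. By (7),
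$$\sqrt n\,\big(\|r(Z_j)-r_s\|_2+\|b(Z_j)-b_s\|_2\big)\le C_S(1+\|\Delta_j\|_2).\tag{9}$$
By (4),
$$|\beta(Z_j)\nabla U(Z_j)-\beta_s\nabla U(Y_s)|\le C\sqrt n\,\big(|r(Z_j)-r_s|+|b(Z_j)-b_s|\big)+2L|Z_j-Y_s|.$$
Thus (5) gives
$$\Delta_{j+1}-\Delta_j=\delta D_j+\xi_{j+1},\qquad\|D_j\|_2\le C_S(1+\|\Delta_j\|_2).\tag{10}$$
Doob's inequality and Gronwall's lemma yield
$$\big\|\max_{j\delta\le S}|\Delta_j|\big\|_2\le C_S.\tag{11}$$
Since $X_k-\bar X_{\tau_k}=\Delta_{N_k}$ and $\delta N_k\le\ell^2k/(2n)$, the first part of (a) follows.

By Lemma 6, (9) and (11), $\|1/p(Z_j)-1/\bar p(r_s,b_s)\|_2\le C_S/\sqrt n$. Also, $n(t_{j+1}-t_j)$ is the average of $1/\bar p(r_s,b_s)$ over $[j\delta,(j+1)\delta]$. Given $Z$, the holding times are independent, with means $1/p(Z_j)$ and bounded variances. Summing and applying Doob's inequality gives
$$\big\|\max_{j\delta\le S}|T_j/n-t_j|\big\|_2\le C_S(1+S)/\sqrt n.\tag{12}$$
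Here $C_S$ depends on $S$ only through a bound on the left side of (9). The second part of (a) follows from $T_{N_k}\le k<T_{N_k+1}$ and $t_{j+1}-t_j\le C/n$.

For (b), write
$$|\nu_{X_k}(f)-m_{k/n}(f)|\le\frac{\|f\|\,|\Delta_{N_k}|}{\sqrt n}+|(\nu_{Y_{\delta N_k}}-\mu_{\delta N_k})(f)|+|(\mu_{\delta N_k}-\mu_{\mathsf s(k/n)})(f)|,\tag{13}$$
and use (a), (8) and $|\frac d{ds}\mu_s(f)|\le C_S\|f\|$.

For (c), the times $\tau_k$ with $k\le nT+1$ lie in a fixed bounded interval containing $[0,T]$. Let $\omega_i$ be the modulus of continuity of $\bar X^i$ on that interval. The Brownian modulus estimate gives
$$\|\omega_i(n^{-1/2})\|_2\le C_T\big(n^{-1/4}\sqrt{\log n}+n^{-1/2}\|V'(X_0^i)\|_2\big).$$
Apply $\omega_i(\eta)\le(1+\sqrt n\,\eta)\,\omega_i(n^{-1/2})$ with $\eta=1/n+\max_k|\tau_k-k/n|$. Then (c) follows from Cauchy–Schwarz and (a). ∎

### 4.3 Proof of Corollary 2

By conditioning and a subsequence argument, it suffices to treat deterministic starts $x^n$. By Theorem 1(c) and the independence of the $\bar X^i$, it then suffices to show $\mathcal P^{\nu_{x^n}}\to\mathcal P^m$.

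Choose $\xi_n\sim\nu_{x^n}$ converging almost surely to $\xi\sim m$. Then $V'(\xi_n)\to V'(\xi)$ in $L^2$. Write the scalar solutions from §4.1, driven by the same Brownian motion, as $\xi_n+D^n_s$ and $\xi+D_s$. By (6), their drifts differ in $L^2$ by at most
$$C\|D_s^n-D_s\|_2+\|F(\xi_n+D_s)-F(\xi+D_s)\|_2 .$$
The last term is bounded. It tends to $0$ by the first inequality in (6) and uniform integrability, since $|V'(\xi_n+D_s)|\le|V'(\xi_n)|+L|D_s|$.

Gronwall's lemma gives $\sup_{s\le S}|D_s^n-D_s|\to0$ in $L^2$. Hence $r_s$, $b_s$ and the time changes converge as well. ∎

## 5. Uniformity in time

From now on assume (SC). Translate so that $V'(0)=0$; then $\rho|y|\le|V'(y)|\le L|y|$. Put
$$\mathcal Lf=f''-V'f',\qquad w=V'^2-V''=-\mathcal LV,\qquad\kappa=\vartheta/I .$$
Integration by parts gives $\pi(wf)=\pi(V'f')$.

### 5.1 The coefficients and the limit flow

On $[0,\infty)\times[\rho,L]$, the explicit formulas show that $\beta$ is positive and locally Lipschitz. By (3), $r\mathcal G(r^2,b)\to\ell/\sqrt{2\pi}$ uniformly in $b$ as $r\to\infty$. Hence
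$$r\beta(r,b)\ge c\qquad(r\ge1).\tag{14}$$

As a function of $(a,b)=(r^2,b)$, $\beta$ is smooth near $(I,I)$ and equals $1$ on the diagonal. Direct differentiation gives
$$\partial_b\Gamma=-\tfrac{\ell^2}2\mathcal G,\qquad\partial_b\mathcal G=-\tfrac{\ell^2}2\mathcal G+\tfrac{\ell^3}{2\sqrt a}\varphi\big(\tfrac{\ell b}{2\sqrt a}\big),\qquad\Gamma(I,I)=2\mathcal G(I,I)=h.$$
Therefore
$$\partial_b\beta=-\partial_a\beta=\kappa\quad\text{at }(a,b)=(I,I).\tag{15}$$

The number $\vartheta=\mathbb E[u(G_1-u)\mid G_1>u]$ is the mean of the density proportional to $e^{-y-y^2/(2u^2)}$ on $(0,\infty)$. By monotonicity of likelihood ratios, it increases strictly from $0$ to $1$ as $u$ runs over $(0,\infty)$.

**Lemma 8.** *We have $\inf_s\beta_s\ge c$ and*
$$W_2(\mu_s,\pi)+\|\mu_s-\pi\|_{TV}+|r_s^2-I|+|b_s-I|+|\beta_s-1|\le Ce^{-cs}.$$
*The constants depend on $m$ only through a bound on $m(V'^2)$.*

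*Proof.* We have $\frac d{ds}\mu_s(y^2)\le2-2\beta_sr_s^2/L$. By (14), this is negative when $\mu_s(y^2)$ is large. So $r_s\le C$ and $\beta_s\ge c$.

Let $\mu_1^y$ be the law of one coordinate at time $1$, started from $y$. Girsanov's theorem gives $H(\mu_1^y|N(y,2))\le C(1+y^2)$. The Gaussian density is bounded and $V$ has quadratic growth, so $H(\mu_1^y|\pi)\le C(1+y^2)$. By convexity, $H(\mu_1|\pi)\le C$.

Now (F3), (F2) and Pinsker's inequality bound the first two terms. For the others use $|r_s-\sqrt I|+|b_s-I|\le2LW_2(\mu_s,\pi)$ and (4). ∎

We record three consequences.

First, using $\pi(\mathcal Lf)=0$ and Cauchy–Schwarz for the second estimate,
$$\mathsf t(s)=2s/h+O(1),\qquad \big|\tfrac d{ds}\mu_s(f)\big|\le C\|f\|e^{-cs}.\tag{16}$$

Second, **Lemma 7, (9) and (10) now hold with constants independent of $S$.** Indeed $q_s(y)\le C(1+y^2)$, the Malliavin derivative is at most $\sqrt2e^{-c(s-v)}$, and $r_s^2\to I>0$.

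Third, let $dY^\pi=-\nabla U(Y^\pi)\,ds+\sqrt2\,dB$, with $Y_0^\pi\sim\Pi$ independent of $X_0$ and $B$. Coordinatewise,
$$\tfrac d{ds}|Y^i-Y^{\pi,i}|\le-c|Y^i-Y^{\pi,i}|+L|1-\beta_s||Y^{\pi,i}|.$$
Let $\|\xi\|_{sg}=\inf\{K:\mathbb Ee^{\xi^2/K^2}\le2\}$ be the sub-Gaussian norm. Given $Y_0^i=y$, we obtain
$$\|Y^i_s-Y_s^{\pi,i}\|_{sg}\le C(1+|y|)e^{-cs}.\tag{17}$$

### 5.2 Two a priori bounds

**Lemma 9.** *There is a constant $\bar r$ such that, for $n\ge n_0$,*
$$\sup_j\|(r(Z_j)-\bar r)^+\|_2+\sup_k\|(r(X_k)-\bar r)^+\|_2\le C/\sqrt n.$$

*Proof.* Let $Q$ be the kernel of $Z$. Suppose $|x|\ge D\sqrt n$ with $D\ge\max(1,1/\rho)$, and let $G\sim k_x$. Then $|x+\sigma G|\le|x|+\Xi$, where
$$\Xi=\frac{\sigma\,x\cdot G}{|x|}+\frac{\sigma^2|G|^2}{2|x|}.$$
Since $k_x\le\gamma_n/p_0$, we have $\mathbb E[\Xi^2e^{|\Xi|}]\le C/n$ for large $n$. Also $x\cdot\nabla U(x)/|x|\ge\rho\sqrt n\,r(x)/L$. So Lemma 6 and (14) give
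$$\mathbb E\Xi\le-\frac c{\sqrt n}+\frac Cn+\frac C{D\sqrt n}.$$
For $D$ and $n$ large, it follows that $\mathbb Ee^\Xi\le1-c/\sqrt n$. When $|x|<D\sqrt n$ we use $\mathbb Ee^{\sigma|G|}\le C$ instead. Thus, for all $x$,
$$Qe^{|\cdot|}(x)\le(1-c/\sqrt n)e^{|x|}+Ce^{D\sqrt n}.$$
The same holds for $P=pQ+(1-p)\mathrm{Id}$, because $p\ge p_0$.

Iterating gives $\mathbb E[e^{|Z_j|}\mid X_0]\le e^{|X_0|}+Ce^{(D+1)\sqrt n}$. Hence
$$\|(|Z_j|-|X_0|-(D+1)\sqrt n)^+\|_2\le C,$$
and likewise for $X_k$. Conclude with $\rho|x|\le\sqrt n\,r(x)\le L|x|$ and (7) at $s=0$. ∎

Let $d(x)=W_2(\nu_x,\pi)$. This function is $n^{-1/2}$-Lipschitz.

**Lemma 10.** *For every $\eta>0$ there are $S_\eta$ and $C_\eta$ such that $\mathbb P(d(Z_j)>\eta)\le C_\eta/n$ whenever $j\delta\ge S_\eta$.*

*Proof.* We may assume $n$ is large. Let $J=\lceil S/\delta\rceil$. By Lemma 9 and the Markov property at index $j-J$, it suffices to treat $j=J$ and a deterministic start with $r(x)\le\bar r+1$.

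By (17), $\mathbb Ed(Y_{J\delta})\le Ce^{-cS}+\Pi(d)$. Since $\Pi(d)\to0$, this is at most $\eta/2$ for $S$ and $n$ large. By Lemma 7 and (11), $\|d(Z_J)-\mathbb Ed(Y_{J\delta})\|_2\le C_S/\sqrt n$. Apply Chebyshev's inequality. ∎

### 5.3 Proof of Theorem 3

The idea is that, near equilibrium, the error in $\beta$ satisfies a renewal inequality whose kernel has total mass $\vartheta<1$.

Enlarge $\bar r$ so that $\bar r>1+\sup_sr_s$. Let $\beta^\circ(r,b)=\beta(r\wedge\bar r,b)$, which is Lipschitz and bounded below. Define
$$\hat\beta_s=\beta^\circ(Z_{\lfloor s/\delta\rfloor}),\qquad d\hat Y_s=-\hat\beta_s\nabla U(\hat Y_s)\,ds+\sqrt2\,dB_s,\qquad\hat Y_0=X_0.$$
Put $\hat\nu_s=\nu_{\hat Y_s}$, $e_s=\|\hat\beta_s-\beta_s\|_2$ and $\bar e=\sup_se_s\le2$. We will show that $\bar e\le C/\sqrt n$.

**Step 1: comparison of $\hat Y$ with $Z$ and $Y$.** Itô's formula gives
$$d|\hat Y|^2\le(-c|\hat Y|^2+2n)\,ds+2\sqrt2\,\hat Y\cdot dB.$$
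Hence $\mathbb E|\hat Y_s|^2\le Cn$, and variation of constants gives
$$\hat\nu_s(1+y^2)\le C+\Upsilon_s,\qquad\|\Upsilon_s\|_2\le C/\sqrt n.\tag{18}$$

By (4) and Lemma 9, $\|(\hat\beta_{j\delta}-\beta(Z_j))\nabla U(Z_j)\|_2\le C$. So, by (5), $\hat\Delta_j=Z_j-\hat Y_{j\delta}$ satisfies
$$\hat\Delta_{j+1}=\big[\hat\Delta_j-\delta\hat\beta_{j\delta}\big(\nabla U(Z_j)-\nabla U(\hat Y_{j\delta})\big)\big]+\xi_{j+1}+\delta\Lambda_j',\qquad\|\Lambda_j'\|_2\le C.$$
The bracket is orthogonal in $L^2$ to $\xi_{j+1}$. Its norm is at most $(1-c\delta)|\hat\Delta_j|$ when $2\delta L\le1$. Young's inequality gives $\|\hat\Delta_{j+1}\|_2^2\le(1-c\delta)\|\hat\Delta_j\|_2^2+C\delta$. Therefore
$$\sup_s\|Z_{\lfloor s/\delta\rfloor}-\hat Y_s\|_2\le C.\tag{19}$$

Next, $\frac d{ds}|\hat Y-Y|\le-c|\hat Y-Y|+\sqrt n\,r(Y_s)|\hat\beta_s-\beta_s|$. Using (7) and $|\hat\beta_s-\beta_s|\le2$, we get
$$\sup_s\|\hat Y_s-Y_s\|_2\le C(1+\sqrt n\,\bar e).\tag{20}$$

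**Step 2: Duhamel's formula.** Fix $s$, and for $v\le s$ let $f_v(y)=\mathbb E[w(Y^1_s)\mid Y^1_v=y]$. Then
$$f_v'(y)=\mathbb E\Big[w'(Y^1_s)e^{-\int_v^s\beta V''(Y^1)}\,\Big|\,Y^1_v=y\Big],\qquad|f_v'(y)|\le Ce^{-c_1(s-v)}(1+|y|)\tag{21}$$
for some $c_1>0$. Itô's formula and the backward equation give
$$(\hat\nu_s-\mu_s)(w)=(\nu_{X_0}-m)(f_0)+\frac{\sqrt2}n\sum_i\int_0^sf_v'(\hat Y_v^i)\,dB^i_v-\int_0^s(\hat\beta_v-\beta_v)\,\hat\nu_v(V'f_v')\,dv.\tag{22}$$
Although $w$ is only $C^1$, this identity involves only first derivatives, so it follows by smooth approximation of $w$. By (18) and (21), the first two terms on the right have $L^2$ norm at most $C/\sqrt n$.

Define $K(t)=\pi\big(V'(e^{t\mathcal L}w)'\big)=\pi(w\,e^{t\mathcal L}w)$. By self-adjointness and $w=-\mathcal LV$,
$$K\ge0,\qquad\int_0^\infty K(t)\,dt=\pi(wV)=I.\tag{23}$$

For every $\varepsilon>0$ there are $\eta$ and $S$ such that
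$$|\nu(V'f_v')-K(s-v)|\le\varepsilon e^{-c_1(s-v)/2}\quad\text{whenever }s\ge v\ge S\text{ and }W_2(\nu,\pi)\le\eta.\tag{24}$$
For large $s-v$ this follows from (21) and its analogue with $\beta\equiv1$. For bounded $s-v$, take any sequence of admissible flows, times and measures with $v\to\infty$, $s-v\to t$ and $W_2(\nu,\pi)\to0$. By Lemma 8, $\beta_{v+\cdot}\to1$ uniformly. By (21), $V'f_v'\to V'(e^{t\mathcal L}w)'$ locally uniformly, with a common quadratic bound. Hence $\nu(V'f'_v)\to K(t)$, which proves (24).

**Step 3: closing the estimate.** In this step $C$ does not depend on $\varepsilon$. Let $\mathcal E_v=\{d(\hat Y_v)\le\eta\}$. Decrease $\eta$ and increase $S$ if necessary. By (15), for $s\ge S$ we have on $\mathcal E_s$
$$|\beta^\circ(\hat Y_s)-\beta_s|\le\kappa|(\hat\nu_s-\mu_s)(w)|+\varepsilon\big(|r(\hat Y_s)-r_s|+|b(\hat Y_s)-b_s|\big).$$
By Lemma 10 and (19), we may also assume $\mathbb P(\mathcal E_v^c)\le C_\varepsilon/n$ for $v\ge S$. Together with (7), (19) and (20), this gives
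$$e_s\le\kappa\|(\hat\nu_s-\mu_s)(w)\|_2+C\varepsilon\bar e+C_\varepsilon/\sqrt n\qquad(s\ge S).\tag{25}$$
For $s\le S$, (9) and (11) give $e_s\le C_\varepsilon/\sqrt n$.

Now consider the last integral in (22). By (18) and (21), the times $v\le S$ contribute at most $C_\varepsilon/\sqrt n$ in $L^2$. So do the events $\mathcal E_v^c$ for $v>S$. On the rest, use (23) and (24). This yields
$$\|(\hat\nu_s-\mu_s)(w)\|_2\le(I+C\varepsilon)\bar e+C_\varepsilon/\sqrt n.$$
Inserting this in (25) gives $\bar e\le(\vartheta+C\varepsilon)\bar e+C_\varepsilon/\sqrt n$. Since $\vartheta<1$, a small enough $\varepsilon$ gives $\bar e\le C/\sqrt n$.

By (19) and (20), $\sup_j\|\Delta_j\|_2\le C$. This is the first claim of the theorem. It also shows that **(12) holds with $C_S$ independent of $S$.**

**Step 4: empirical averages.** Let $k_0=\lceil C_0n\log n\rceil$, and first let $k\le k_0$. Put $s=\mathsf s(k/n)$. By (12),
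$$\|\delta N_k-s\|_2\le C(1+s)/\sqrt n.$$
So $|\delta N_k-s|\le1$ outside an event of probability $O((\log n)^2/n)$.

On $\{|\delta N_k-s|\le1\}$, each term of (13) has expectation at most $C\|f\|/\sqrt n$:

- For the first, (10) and Doob's inequality give $\|\max_{|j\delta-s|\le1}|\Delta_j|\|_2\le C$.
- For the second, use (8).
- For the third, (16) gives the bound $C\|f\|e^{-cs}(1+s)/\sqrt n$.

For $k>k_0$, condition on $X_{k-k_0}$. By Lemma 9, it is a start of type (D) with $A=(\bar r+1)^2$, except with probability $C/n$. Apply the bound just proved to the last $k_0$ steps. If $C_0$ is large, Lemma 8 shows that both the restarted flow at time $k_0/n$ and $m_{k/n}$ are within $C/\sqrt n$ of $\pi$ in total variation. ∎

## 6. The exact relaxation rate of the limit

Norms of functions in this section are taken in $L^p(\pi)$. Since $V'^2/4-V''/2\to\infty$, the operator $\mathcal L$ has compact resolvent. The numerator in (2) lies between $(1-\vartheta)\pi(f'^2)$ and $\pi(f'^2)$. So the infimum is attained at some centred $f_*$ with $\|f_*\|_2=1$, and
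$$\pi(f_*'f')-\kappa\,\pi(V'f_*')\,\pi(V'f')=\lambda_*\pi(f_*f)\qquad(f\in H^1(\pi)).\tag{26}$$

We use one estimate on Girsanov densities. Let $\zeta$ be a scalar adapted process with $\int\|\zeta_v\|_{sg}^2\,dv\le\varepsilon^2$, where $\varepsilon$ is small. Then $\mathcal M=\exp(-\int\zeta\,dB-\frac12\int\zeta^2dv)$ is a probability density, and
$$\|\mathcal M-1\|_8\le C\varepsilon.\tag{27}$$
Indeed, Jensen's inequality gives $\mathbb E\exp(\varepsilon^{-2}\int\zeta^2)\le2$. This implies Novikov's condition, $\|\mathcal M\|_{16}\le C$ and $\|\log\mathcal M\|_{16}\le C\varepsilon$. Finally, $|\mathcal M-1|\le(1+\mathcal M)|\log\mathcal M|$.

Write the law of $Y_s^i$ as $(1+\psi^i_s)\pi$, and put $\chi_s=\frac1n\sum_i\|\psi_s^i\|_2^2$.

**Proposition 11.** *If $m$ is supported in $[-R,R]$, then $\chi_s\le C_Re^{-2\lambda_*s}$ for $s\ge s_0(R)$.*

*Proof.* **An $L^4$ bound.** We use coupling by change of measure, as in [15]. Fix a coordinate, condition on its starting point, and drop its index. Put $\Delta=Y_{s-1}-Y^\pi_{s-1}$ and $\tilde Y_v=Y_v^\pi+(s-v)\Delta$ for $v\in[s-1,s]$. Then
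$$d\tilde Y=-\beta_vV'(\tilde Y)\,dv+\sqrt2\,(dB+\zeta\,dv),\qquad\sqrt2\,\zeta_v=\beta_vV'(\tilde Y_v)-V'(Y^\pi_v)-\Delta.$$
By Lemma 8 and (17), $\|\zeta_v\|_{sg}\le Ce^{-cs}$. Under the measure with density $\mathcal M$, the variable $\tilde Y_s=Y_s^\pi$ has the law of $Y_s$. Thus $\psi_s(Y^\pi_s)=\mathbb E[\mathcal M-1\mid Y_s^\pi]$. Averaging over the starting point, (27) gives
$$\omega_s:=\max_i\|\psi^i_s\|_4\le Ce^{-cs}\qquad(s\ge s_0).\tag{28}$$

**The energy identity.** For each coordinate and each $f\in C_c^\infty$,
$$\tfrac d{ds}\pi(\psi_sf)=\pi(\psi_s\mathcal Lf)+\pi(J_sf'),\qquad J_s=(1-\beta_s)V'(1+\psi_s).\tag{29}$$
By (28), $\psi_s$ and $J_s$ are bounded in $L^2$. Since $C_c^\infty$ is a core for $\mathcal L$, (29) holds for the orthonormal eigenfunctions of $-\mathcal L$.

Let $\lambda_k>0$ be the nonzero eigenvalues and $c_k$ the corresponding coefficients of $\psi_s$. Then $\dot c_k=-\lambda_kc_k+\sqrt{\lambda_k}\,J^{(k)}$, where $\sum_k(J^{(k)})^2\le\|J_s\|_2^2$ by Bessel's inequality. Hence $\frac d{ds}c_k^2+\lambda_kc_k^2\le(J^{(k)})^2$. Summing over $k$ shows that $\psi\in L^2_{loc}(H^1)$, that (29) extends in weak form to $f\in H^1$, and that
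$$\tfrac12\tfrac d{ds}\|\psi_s\|_2^2=-\|\psi_s'\|_2^2+\pi(J_s\psi_s').$$

**The sharp rate.** Let $z_s=r_s^2-b_s=\mu_s(w)$. This is the average over $i$ of $z^i_s=\pi(V'(\psi_s^i)')$. Recall that $\beta=1$ on the diagonal. So, by (15), when $\omega_s$ is small,
$$1-\beta_s=\kappa_sz_s,\qquad|\kappa_s-\kappa|\le C\max_i\|\psi_s^i\|_2.\tag{30}$$
Put $\mathcal D_s=\frac1n\sum_i\|(\psi^i_s)'\|_2^2$. Then $z_s^2\le\frac1n\sum_i(z_s^i)^2\le I\mathcal D_s$. By (2), $\mathcal D_s-\kappa z_s^2\ge\max\{\lambda_*\chi_s,(1-\vartheta)\mathcal D_s\}$. Since $\|V'\psi_s^i\|_2\le C\omega_s$, the energy identity gives
$$\tfrac12\dot\chi_s\le-(\mathcal D_s-\kappa z_s^2)+C\omega_s\mathcal D_s\le-(1-C\omega_s)\lambda_*\chi_s\tag{31}$$
whenever $\omega_s$ is small. By (28), $\omega_s$ is integrable, and the proposition follows. ∎

**Proposition 12.** *There are a compactly supported law $m$ and $f\in C_c^\infty$ such that $\mu_s(f)-\pi(f)\ge ce^{-\lambda_*s}$ for all large $s$.*

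*Proof.* Choose $g$ with $|g|\le1/2$, $\pi(g)=0$ and $\pi(gf_*)=2c_0>0$. For small $\varepsilon$, let $m=(1+\psi_0)\pi$ be $(1+\varepsilon g)\pi$ conditioned on a bounded interval. Take the interval so large that $\|\psi_0\|_8\le\varepsilon$ and $\pi(\psi_0f_*)\ge c_0\varepsilon$. Write $\mu_s=(1+\psi_s)\pi$. Until $\varepsilon$ is fixed, constants depend only on $V$ and $\ell$.

By (F2), (F3) and (4), $|1-\beta_s|\le C\varepsilon e^{-cs}$. Apply (27) on $[0,s]$ with $\sqrt2\,\zeta_v=(\beta_v-1)V'(Y_v^\pi)$, for one coordinate. Under the density $(1+\psi_0(Y_0^\pi))\mathcal M$, the variable $Y_s^\pi$ has law $\mu_s$. Hence $\|\psi_s\|_4\le C\varepsilon$ for all $s\ge0$.

So (29)–(31) apply from time $0$, and
$$\|\psi_s\|_2\le\varepsilon e^{-(1-C\varepsilon)\lambda_*s}.$$
Let $y_s=\pi(\psi_sf_*)$. By (26), (29) and (30),
$$\dot y_s+\lambda_*y_s=z_s\big[(\kappa_s-\kappa)\pi(V'f_*')+\kappa_s\pi(V'\psi_sf_*')\big].$$
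We have $|z_s|\le C\|\psi_s\|_2$ and $\|V'\psi_s\|_2\le C\|\psi_s\|_3\le C\|\psi_s\|_2^{1/3}\|\psi_s\|_4^{2/3}$. The right side is therefore at most $C\varepsilon^2e^{-\frac43(1-C\varepsilon)\lambda_*s}$ in absolute value. Thus
$$e^{\lambda_*s}y_s\ge c_0\varepsilon-C\varepsilon^2.$$
Fix $\varepsilon$ so that this is positive. By Proposition 11, $e^{\lambda_*s}\|\psi_s\|_2$ is bounded for large $s$. So any $f\in C_c^\infty$ close enough to $f_*$ in $L^2$ has the required property. ∎

## 7. Cutoff

We first convert Euclidean closeness into an entropy bound for the kernel $Q$ of accepted moves. The method is the shifted chain rule of [16].

**Lemma 13.** *If $|x-y|\le M$ and $r(x)\le M$, then $H(Q^n(x,\cdot)\,|\,Q^n(y,\cdot))\le C_M$.*

*Proof.* Start $Z$ at $x$, and set $Z_j'=Z_j+(1-j/n)(y-x)$. Then $Z_0'=y$ and $Z'_n=Z_n$. By data processing and the chain rule, it suffices to bound the sum over $j<n$ of the expected entropy of a step of $Z'$ relative to $Q(Z'_j,\cdot)$.

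Condition on $Z_j=z$ and $Z_j'=z'$, and put $\theta=(y-x)/(n\sigma)$. Then $Z'_{j+1}=z'+\sigma(G-\theta)$ with $G\sim k_z$. The entropy of this step equals $\log\mathbb Ee^{F(G)-\mathbb EF(G)}$, where
$$F(g)=\theta\cdot g+\log\alpha_{z'}(g-\theta)-\log\alpha_z(g).$$
We have $|F(g)|\le|\theta\cdot g|+|\Psi(g)|$, with
$$\Psi(g)=U(z'-\sigma\theta+\sigma g)-U(z')-U(z+\sigma g)+U(z).$$
Here $|\theta|\le CM/\sqrt n$ and $|z'-\sigma\theta-z|\le M$. By (H),
$$|\nabla\Psi|\le\sigma LM,\qquad\Big|\sum_i\partial_i^2\Psi\Big|\le\sigma^2L\sqrt n\,M,\qquad|\Psi(0)|\le\frac Mn\big(\sqrt n\,r(z)+LM\big).$$
By the heat equation, $|\gamma_n(\Psi)-\Psi(0)|$ is at most half the second bound. Gaussian concentration then gives
$$\|F\|_{sg}\le C_M(1+r(z))/\sqrt n$$
under $\gamma_n$. The same holds under $k_z\le\gamma_n/p_0$, with a larger constant.

The entropy of the step is therefore at most $C_M(1+r(z)^2)/n$. Finally, $\max_{j\le n}\mathbb Er(Z_j)^2\le C_M$ by (9) and (11). ∎

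### Proof of Theorem 4

Put $k_n=n\log n/(h\lambda_*)$.

**Upper bound.** Start from $x\in[-R,R]^n$. All estimates below are uniform in $x$. Let
$$j_0=\Big\lceil\frac{\log n}{2\lambda_*\delta}\Big\rceil,\qquad j_1=j_0+n.$$
By independence, (F2) and Proposition 11, $W_2^2(\mathrm{Law}(Y_{j_0\delta}),\Pi)\le Cn\chi_{j_0\delta}\le C$. By Theorem 3 we can couple $Z_{j_0}$ with some $Z'\sim\Pi$ so that $\mathbb E|Z_{j_0}-Z'|^2\le C$. Also $\mathbb Er(Z_{j_0})^2\le C$ by Lemma 9.

The measure $p\,\Pi$ is $Q$-invariant, so $\Pi Q^n\le\Pi/p_0$. Let $\mathcal A$ be a set with $\Pi(\mathcal A)\le\eta<1$. Then $Q^n(Z',\mathcal A)\le\sqrt\eta$ except with probability $\sqrt\eta/p_0$. Lemma 13 and the entropy inequality $\mu(\mathcal A)\log(1/\nu(\mathcal A))\le H(\mu|\nu)+\log2$ give
$$\mathbb P(Z_{j_1}\in\mathcal A)\le\frac C{M^2}+\frac{\sqrt\eta}{p_0}+\frac{C_M+\log2}{\log(1/\sqrt\eta)}.$$
Choose $M$ large and then $\eta$ small, both independent of $n$. Then
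$$\Pi(\mathcal A)\le\eta\quad\Longrightarrow\quad\mathbb P(Z_{j_1}\in\mathcal A)\le\varepsilon/3.\tag{32}$$
By (16) and the uniform form of (12), there is $C_1$ such that $\mathbb P(T_{j_1}>k_n+C_1n)\le\varepsilon/3$ for large $n$.

We pass from the stopping time $T_{j_1}$ to a deterministic time by a maximal inequality, following [14]. For a Borel set $\mathcal B$ and an integer $M'$, put
$$f^*=\sup_{i\ge M'n}|P^i1_{\mathcal B}-\Pi(\mathcal B)|\le1.$$
By (F4) and (F5), $\|f^*\|_{L^2(\Pi)}\le4e^{-cM'}$. Choose $M'$, independent of $n$ and $\mathcal B$, so that $\Pi(f^*>\varepsilon/3)\le\eta$. By (32), $\mathbb Ef^*(Z_{j_1})\le2\varepsilon/3$.

For $k\ge k_n+(C_1+M')n$, the strong Markov property at $T_{j_1}$ gives
$$|P^k(x,\mathcal B)-\Pi(\mathcal B)|\le\mathbb P(T_{j_1}>k_n+C_1n)+\mathbb Ef^*(Z_{j_1})\le\varepsilon.$$

**Lower bound.** Take $m$ and $f$ from Proposition 12, and let $[-R_0,R_0]$ contain the support of $m$. Start from $m^{\otimes n}$ and let $k=\lfloor k_n-Mn\rfloor$. By (16), for large $n$,
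$$g_n:=m_{k/n}(f)-\pi(f)\ge c\,e^{h\lambda_*M/2}/\sqrt n.$$
Consider the set $\mathcal B=\{x:\nu_x(f)-\pi(f)>g_n/2\}$. By Theorem 3 and Markov's inequality, $\mathbb P(X_k\notin\mathcal B)\le Ce^{-h\lambda_*M/2}$. By independence, $\Pi(\mathcal B)\le Ce^{-h\lambda_*M/2}$.

For $M$ large, the total variation distance at step $k$ therefore exceeds $\varepsilon$. By convexity, the same holds for some deterministic start in $[-R_0,R_0]^n$. The distance is nonincreasing in $k$, which completes the proof. ∎

### Proof of Corollary 5

Let $H_1(u)=u^2\Phi(-u)$ and $H_2=(1-\vartheta)H_1$. Differentiation gives
$$H_1'=u\Phi(-u)(2-u^2-\vartheta),\qquad H_2'=2u\Phi(-u)(1-2\vartheta).$$
Since $\vartheta$ is increasing, each $H_i$ increases strictly up to a point $u_i$ and then decreases strictly. These points solve $u_1^2+\vartheta(u_1)=2$ and $\vartheta(u_2)=\frac12$. Numerically,
$$u_2\approx0.925<u_1\approx1.191,\qquad 2\Phi(-u_2)\approx0.355,\qquad2\Phi(-u_1)\approx0.234.$$

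Put $c_f=\pi(V'f')^2/(I\pi(f'^2))\in[0,1]$. Then (2) reads
$$h\lambda_*=\frac8I\,\min_f\ \frac{\pi(f'^2)}{\operatorname{Var}_\pi f}\,\big[(1-c_f)H_1(u)+c_fH_2(u)\big].$$
This is strictly increasing for $u\le u_2$ and strictly decreasing for $u\ge u_1$. So every maximiser lies in $[u_2,u_1]$.

For $V(y)=y^2/2$, expand $f$ in normalised Hermite polynomials with coefficients $c_k$. The numerator in (2) is $\sum_kkc_k^2-2\vartheta c_2^2$. Hence $\lambda_*=\min(1,2-2\vartheta)$, and
$$h\lambda_*=8\min(H_1,2H_2)\le16H_2(u_2).$$
Equality holds exactly at $u=u_2$, because $H_1(u_2)=2H_2(u_2)$. ∎

For the standard Gaussian target, the mixing time is thus about $0.82\,n\log n$ at the optimum, against about $0.90\,n\log n$ under the $0.234$ rule.

## References

1. B. Jourdain, T. Lelièvre, B. Miasojedow. Optimal scaling for the transient phase of the random walk Metropolis algorithm: the mean-field limit. *Ann. Appl. Probab.* 25 (2015), 2263–2300.
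2. B. Jourdain, T. Lelièvre, B. Miasojedow. Optimal scaling for the transient phase of Metropolis Hastings algorithms: the longtime behavior. *Bernoulli* 20 (2014), 1930–1978.
3. G. O. Roberts, A. Gelman, W. R. Gilks. Weak convergence and optimal scaling of random walk Metropolis algorithms. *Ann. Appl. Probab.* 7 (1997), 110–120.
4. O. F. Christensen, G. O. Roberts, J. S. Rosenthal. Scaling limits for the transient phase of local Metropolis–Hastings algorithms. *J. R. Stat. Soc. B* 67 (2005).
5. J. Kuntz, M. Ottobre, A. M. Stuart. Diffusion limit for the random walk Metropolis algorithm out of stationarity. *Ann. Inst. H. Poincaré Probab. Statist.* 55 (2019), 1599–1648.
6. A. Durmus, S. Le Corff, E. Moulines, G. O. Roberts. Optimal scaling of the random walk Metropolis algorithm under $L^p$ mean differentiability. arXiv:1604.06664.
7. J. Yang, G. O. Roberts, J. S. Rosenthal. Optimal scaling of random-walk Metropolis algorithms on general target distributions. arXiv:1904.12157.
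8. C. Andrieu, A. Lee, S. Power, A. Q. Wang. Explicit convergence bounds for Metropolis Markov chains: isoperimetry, spectral gaps and profiles. *Ann. Appl. Probab.* 34 (2024); arXiv:2211.08959.
9. D. Chafaï, M. Fathi. On cutoff via rigidity for high dimensional curved diffusions. *C. R. Math.* 363 (2025), 1103–1121.
10. A.-S. Sznitman. Topics in propagation of chaos. Lecture Notes in Math. 1464, Springer, 1991.
11. M. Talagrand. Transportation cost for Gaussian and other product measures. *Geom. Funct. Anal.* 6 (1996). For the triangular form see also V. Bogachev, A. Kolesnikov, K. Medvedev, Triangular transformations of measures, *Sb. Math.* 196 (2005).
12. D. Bakry, I. Gentil, M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators.* Springer, 2014.
13. N. Starr. Operator limit theorems. *Trans. Amer. Math. Soc.* 121 (1966).
14. R. Basu, J. Hermon, Y. Peres. Characterization of cutoff for reversible Markov chains. *Ann. Probab.* 45 (2017); arXiv:1409.3250.
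15. M. Arnaudon, A. Thalmaier, F.-Y. Wang. Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. *Bull. Sci. Math.* 130 (2006).
16. J. M. Altschuler, S. Chewi. Shifted composition I: Harnack and reverse transport inequalities. arXiv preprint, 2023.
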